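\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\bL{{\mathbb L}}
\def\bA{{\mathbb A}}
\def\bP{{\mathbb P}}
\def\bG{{\mathbf G}}
\def\mD{{\mathcal D}}
\def\mH{{\mathcal H}}
\def\mK{{\mathcal K}}
\def\mL{{\mathcal L}}
\def\mN{{\mathcal N}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\title[Quasihomogeneous Hilbert schemes for arbitrary weights]{The classes and the cohomology rings of the quasihomogeneous Hilbert schemes for arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the integral cohomology ring of every irreducible component of the $(a,b)$-quasihomogeneous Hilbert scheme of points on the plane, for all positive weights $a,b$. We give a basis of monomials in Chern classes and a complete explicit list of relations. Counting the basis gives a determinantal formula for the class of the component in the Grothendieck ring of varieties. For $a=1$ the matrix is triangular and we recover Buryak's product formula.
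\end{abstract}

\maketitle

\section{Introduction}

Let $(\C^2)^{[n]}$ be the Hilbert scheme of ideals of colength $n$ in $S=\C[x,y]$. Fix coprime integers $a,b\ge 1$ and grade $S$ by $\deg x=a$, $\deg y=b$. The graded ideals are the fixed points of the subtorus $T_{a,b}=\{(t^a,t^b)\}\subset(\C^*)^2$, and they form a smooth projective variety. For a sequence $H=(d_0,d_1,\ldots)$ with sum $n$ let $(\C^2)^{[n]}_{a,b}(H)$ be the set of graded ideals $I$ with $\dim S_i/I_i=d_i$. L.~Evain \cite{Evain1} proved that the nonempty sets of this form are the irreducible components of the fixed locus.

The classes of these components in the Grothendieck ring $K_0(\nu_\C)$ of complex quasiprojective varieties were found by A.~Iarrobino and J.~Yam\'eogo \cite{IY} for the weights $(1,1)$ and by A.~Buryak \cite{Buryak} for the weights $(1,k)$. They are products of Gaussian binomial coefficients in $\bL=[\bA^1]$. Buryak also observed that this fails for the weights $(2,3)$. For arbitrary weights the sum of the classes over all $H$ was computed in \cite{BF,BFN}, and the underlying statistic on Young diagrams was studied by N.~Loehr and G.~Warrington \cite{LW}.

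The class of a component records its Betti numbers. The finer problem of finding the cohomology ring was posed in \cite{IY} for the weights $(1,1)$ and solved there for special sequences $H$. Tautological Chern classes are known to generate the ring, by A.~King and C.~Walter \cite{KW} for the weights $(1,1)$ and by Evain \cite{Evain2} in general. Evain used this to realize the rational equivariant Chow ring inside the equivariant Chow ring of the set of monomial ideals. This description does not provide a basis or a list of relations.

In this paper we extend the main theorem of \cite{Buryak} in two directions at once: from the weights $(1,k)$ to all weights, and from the Betti numbers to the integral cohomology ring. There is no restriction on $H$. The main results are Theorems \ref{th:basis}, \ref{th:rational} and \ref{th:integral}.

\subsection{Notation}
We fix a nonempty component $X=(\C^2)^{[n]}_{a,b}(H)$. For $i\in\Z$ and $I\in X$ let
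$$
h_i=\dim I_i,\qquad v_i=h_i-h_{i-a},\qquad e_i=h_{i+b}-h_i.
$$
These numbers are non-negative and depend only on $H$. Choose a positive multiple $N$ of $ab$ such that $d_i=0$ for $i\ge N-a-b$, and put
$$
\omega=N-b,\qquad V=\{i<\omega\mid v_i+e_i>0\},\qquad \Sigma=\{i<\omega\mid v_i>0\}.
$$
Let $G(r,s)_q=\prod_{j=1}^r\frac{1-q^{s+j}}{1-q^j}$.

\subsection{Classes of the irreducible components}
Put $p_i=q^{-h_i}$. Define a matrix $\Theta=(\Theta_{ij})_{i,j\in V}$ by
$$
\Theta_{ij}=\begin{cases}
\sum_{j-a<k\le i}(p_k-p_{k+b}),&\text{if $i\le j$},\\[2pt]
\sum_{i<k\le j+b}(p_{k-a}-p_k),&\text{if $i>j$},
\end{cases}
$$
where $k$ runs over the integers.

\begin{theorem}\label{th:class}
The expression
$$
\det\Theta\cdot\prod_{i\in V}\frac{G(v_i,e_i)_q}{p_{i-a}-p_{i+b}}
$$
is a polynomial in $q$, and its value at $q=\bL$ is the class $[X]\in K_0(\nu_\C)$.
\end{theorem}

We have $\Theta_{ij}=0$ unless $-b<j-i<a$. For $a=1$ the matrix is therefore triangular, with diagonal entries $p_i-p_{i+b}$, and the formula becomes $[X]=\prod_{i\in\Sigma}G(v_i,e_i-1)_\bL$. Here $e_i-1=d_i-d_{i+b}$, and this is the main theorem of \cite{Buryak}.

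\begin{remark}
The encoding of Young diagrams by Eulerian tours, words and oriented trees that we use is due to Loehr and Warrington \cite{LW}. Theorem \ref{th:class} can also be deduced from their results and the Bia\l ynicki-Birula decomposition, by the computation in Section \ref{sec:class}. We obtain it by counting the basis of the next theorem.
\end{remark}

\subsection{A basis of the cohomology}
Let $\mN_i$ be the vector bundle of rank $v_i$ on $X$ with fiber $(I/xI)_i$. Consider the ring
$$
\Lambda=\Z[c_{i,k}\mid i\in\Sigma,\ 1\le k\le v_i],\qquad \deg c_{i,k}=k,
$$
and the homomorphism $\Lambda\to H^*(X;\Z)$, $c_{i,k}\mapsto c_k(\mN_i)$. Denote its kernel by $J$.

Suppose that $B\subset\Sigma$ contains exactly one number from each residue class modulo $a$. For $i\in B$ let $i^+$ be the element of $B$ congruent to $i+b$. We call $B$ a \emph{cycle} if $i^+\le i+b$ for all $i\in B$.

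For a monomial $\mu\in\Lambda$ let $\ell_i(\mu)$ be the number of its factors of the form $c_{i,k}$, counted with multiplicities. We call $\mu$ \emph{standard} if $\ell_i(\mu)\le e_i$ for all $i$, and every cycle contains a number $i$ with $\ell_i(\mu)<e_i$.

\begin{theorem}\label{th:basis}
The standard monomials form a $\Z$-basis of $H^*(X;\Z)$. In particular, $H^*(X;\Z)=\Lambda/J$.
\end{theorem}

Consider the example from \cite{Buryak}, with $(a,b)=(2,3)$ and
$$
H=(1,0,1,1,1,1,2,1,1,1,1,0,1).
$$
For $N=18$ we get $\Sigma=\{8,9,11,12,14\}$. On this set $v_i=e_i=1$, except that $e_{14}=0$. The cycles are $\{8,9\}$, $\{8,11\}$, $\{9,12\}$, $\{11,12\}$ and $\{11,14\}$. The basis is $1,c_{8,1},c_{9,1},c_{12,1},c_{8,1}c_{12,1}$, in agreement with the class $1+3\bL+\bL^2$ found there.

\subsection{Relations over $\Q$}
Let $C_i(z)=z^{v_i}+c_{i,1}z^{v_i-1}+\ldots+c_{i,v_i}$ for $i\in\Sigma$, and $C_i(z)=z^{v_i}$ for $i\notin\Sigma$. Then
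$$
P_i=C_iC_{i-a}C_{i-2a}\cdots\in\Lambda[z]
$$
is a monic polynomial of degree $h_i$. We denote by $\Res$ the coefficient of $z^{-1}$ in the expansion in decreasing powers of $z$.

\begin{theorem}\label{th:rational}
The ring $H^*(X;\Q)$ is the quotient of $\Lambda\otimes\Q$ by the ideal generated by the elements
\begin{align}
&\Res\, z^j\frac{P_{i+b}}{P_i},&& i\in\Sigma,\quad 0\le j<v_i,\label{rel1}\\
&\Res\, z^j\frac{P_g'}{P_g}\prod_{i\in B}\frac{P_{i+b}}{P_i},&&\text{$B$ is a cycle},\quad g=\min B,\quad 0\le j<v_g.\label{rel2}
\end{align}
\end{theorem}

For $a=1$ the relations \eqref{rel2} resemble those found in \cite{AHHM} for regular nilpotent Hessenberg varieties.

\subsection{Relations over $\Z$}
The list above is not sufficient over $\Z$. For $a=b=1$, $H=(1,1)$ and $N=4$ it defines the ring $\Z[c]/(6c^2)$, while $X=\bP^1$.

Introduce formal roots by $C_i=\prod_k(z+\zeta_{i,k})$ for $i\le\omega$. We have $v_\omega=1$ and $\zeta_{\omega,1}=0$. For $i<N$ let $\Omega_i$ be the set of the $\zeta_{l,k}$ with $l\in i-a\Z_{\ge 0}$.

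A \emph{type} is a nonzero sequence $r=(r_i)_{i\in\Sigma}$ with $0\le r_i\le v_i$. We put $r_i=0$ for $i\notin\Sigma$. A \emph{chain} of type $r$ is a family $\Xi$ of subsets $\Xi_i\subset\Omega_i$, $i<N$, such that $\Xi_{i-a}\subset\Xi_i$ and $|\Xi_i\setminus\Xi_{i-a}|=r_i$. Let $\lambda=(\lambda^i)_{i\in\Sigma}$, where $\lambda^i$ is a partition with at most $r_i$ parts, none larger than $v_i-r_i$. Writing $s_{\lambda^i}$ for the Schur polynomial, put
$$
\rho_{r,\lambda}=\sum_{\Xi}\prod_{i\in\Sigma}\left(s_{\lambda^i}(\Xi_i\setminus\Xi_{i-a})\prod_{\zeta\in\Xi_i\setminus\Xi_{i-a}}\frac{\prod_{\zeta'\in\Omega_{i+b}\setminus\Xi_{i+b}}(\zeta'-\zeta)}{\prod_{\zeta'\in\Omega_i\setminus\Xi_i}(\zeta'-\zeta)}\right),
$$
where the sum is over the chains of type $r$.

\begin{theorem}\label{th:integral}
The expressions $\rho_{r,\lambda}$ belong to $\Lambda$ and generate the ideal $J$.
\end{theorem}

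Theorems \ref{th:basis} and \ref{th:integral} are modelled on the results of H.~Franzen \cite{Franzen} for non-commutative Hilbert schemes. As in his paper, the basis comes from degeneracy loci and the relations come from a stratification of an unstable locus.

\subsection{Product formulas}
The next statement explains the shape of the answer in \cite{Buryak}, and shows that no other weights admit an answer of that shape for all $H$.

\begin{theorem}\label{th:product}
The following conditions on $(a,b)$ are equivalent:
\begin{enumerate}
\item $a=1$ or $b=1$;
\item for every component $X$ the ring $H^*(X;\Q)$ is a complete intersection;
\item for every component $X$ all roots of the polynomial $[X]\in\Z[\bL]$ are roots of unity.
\end{enumerate}
\end{theorem}

\subsection{Disconnected subgroups}
The same results cover the case when $a,b\ge 1$ are not coprime. Let $T'_{a,b}=\{(t_1,t_2)\mid t_1^b=t_2^a\}$. For coprime weights this group is $T_{a,b}$.

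\begin{proposition}\label{pr:disconnected}
Let $b'\ge b$ be coprime to $a$. The variety of $T'_{a,b}$-invariant ideals $I\in(\C^2)^{[n]}$ with a given character of $S/I$ is isomorphic to $(\C^2)^{[n']}_{a,b'}(H')$ for some $n'$ and $H'$.
\end{proposition}

Fixed loci of finite subgroups of the torus are not treated here.

\subsection{Organization of the paper}
Section \ref{sec:matrix} describes $X$ in terms of matrices over $\C[x]$. In Section \ref{sec:cells} we construct a basis of the cohomology indexed by Young diagrams. In Section \ref{sec:bijection} we identify it with the set of standard monomials, which proves Theorem \ref{th:basis}. Theorem \ref{th:class} is proved in Section \ref{sec:class}, and Theorems \ref{th:rational} and \ref{th:integral} in Section \ref{sec:relations}. The last two sections contain the proofs of Theorem \ref{th:product} and Proposition \ref{pr:disconnected}.

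\section{A matrix description of $(\C^2)^{[n]}_{a,b}(H)$}\label{sec:matrix}

In this section we present the product of $X$ with an affine space as a quotient of an open subset of a vector space. The construction is a graded form of the description of ideals on a plane curve by a matrix and a cyclic vector (see e.g. \cite{GK}).

Let $R=\C[x]$, $m=N/b$ and $F=\bigoplus_{j<m}Ry^j\subset S$. Let $\pi\colon F\to R$ be the coefficient of $y^{m-1}$. Let $\bA$ be the affine space of polynomials $f\in S_N$ in which $y^m$ has coefficient $1$. For $I\in X$ and $f\in\bA$ we have $f\in I$, so
$$
S=F\oplus fS,\qquad I=(I\cap F)\oplus fS.
$$
For $i\ge\omega$ we have $(I/xI)_i=(S/xS)_i$. Hence the graded free $R$-module $I\cap F$ has $v_i$ generators of degree $i$ for each $i\le\omega$, and no others. The generator of degree $\omega$ can be taken to be $y^{m-1}$.

Fix a graded free $R$-module $M$ with generators of these degrees. It has rank $m$. Let $\phi\colon M\to R$ be the coefficient of the generator of degree $\omega$, and let $K=\ker\phi$. Let $\bG$ be the group of graded automorphisms of $M$ that preserve $\phi$. Its action on $M/xM$ shows that it is a semidirect product of $\prod_{i\in\Sigma}GL_{v_i}$ and a unipotent group.

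Let $E$ be the vector space of $R$-linear maps $Y\colon M\to M$ of degree $b$. Put
$$
L(Y)=\bigcap_{0\le k<m}\ker(\phi Y^k),\qquad U=\{Y\in E\mid L(Y)=0\}.
$$
The set $U$ is open and $\bG$-invariant. By the Cayley--Hamilton theorem, $L(Y)$ is the largest $Y$-invariant submodule of $K$.

\begin{proposition}\label{pr:matrix}
There is a principal $\bG$-bundle $U\to X\times\bA$. For $i\le\omega$ the bundle $\mN_i$ is associated with the $\bG$-module $(M/xM)_i$.
\end{proposition}
\begin{proof}
Consider the triples $(I,f,\iota)$, where $(I,f)\in X\times\bA$ and $\iota\colon M\to I\cap F$ is a graded isomorphism with $\pi\iota=\phi$. They form a principal $\bG$-bundle over $X\times\bA$; local sections are obtained by lifting local frames of the bundles $\mN_i$. We identify the variety of triples with $U$.

Let $y$ act on $F$ through the isomorphism $F\cong S/fS$. The functionals $\pi,\pi y,\ldots,\pi y^{m-1}$ form a basis of $\Hom_R(F,R)$, because their matrix in the basis $y^{m-1},\ldots,1$ is unitriangular. Given a triple, put $Y=\iota^{-1}y\iota$. Then $f=\det(y-Y)$ and
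\begin{gather}\label{iota}
\pi y^k\iota=\phi Y^k,\qquad 0\le k<m.
\end{gather}
In particular, $Y\in U$.

Conversely, let $Y\in U$. Put $f=\det(y-Y)\in\bA$ and define $\iota\colon M\to F$ by \eqref{iota}. This map is injective and preserves degrees. By the Cayley--Hamilton theorem \eqref{iota} holds for $k=m$ too, so $\iota Y=y\iota$. Thus $I=\iota(M)\oplus fS$ is a graded ideal, and $\dim I_i=\dim M_i+\dim S_{i-N}=h_i$. The two constructions are mutually inverse morphisms.
\end{proof}

Let $I^{(j)}$ be the $R$-module of elements of $I$ of degree at most $j$ in $y$. Formula \eqref{iota} shows that for $0\le j<m$ the map $\iota$ identifies $I^{(j)}$ with
\begin{gather}\label{filtration}
M^{(j)}=\bigcap_{0\le k<m-1-j}\ker(\phi Y^k),
\end{gather}
and that on this submodule the coefficient of $y^j$ is given by $\phi Y^{m-1-j}$.

\section{Cellular decomposition and Chern monomials}\label{sec:cells}

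In this section we attach a monomial $\mu(D)\in\Lambda$ to each monomial ideal in $X$ and prove that these monomials form a basis of the cohomology.

\subsection{The cells}
For a Young diagram $D\subset\Z_{\ge 0}^2$ let $I_D$ be the ideal spanned by the $x^uy^j$ with $(u,j)\notin D$. Let $\mD(H)$ be the set of diagrams with $I_D\in X$.

For $I\in X$ the coefficients of $y^j$ in the elements of $I^{(j)}$ form an ideal $(x^{u_j})\subset R$. The numbers $u_0\ge u_1\ge\ldots$ are the row lengths of a diagram $D(I)\in\mD(H)$. The ideal $I_{D(I)}$ is the limit of $I$ under the action $y\mapsto t^{-1}y$ as $t\to 0$. By \cite{B1,B2}, the sets $\{I\mid D(I)=D\}$ are affine spaces and form a cellular decomposition of $X$. Therefore (see \cite[Example 19.1.11]{Fulton}) the Chow ring $CH^*(X)$ is isomorphic to $H^*(X;\Z)$ and is free of rank $|\mD(H)|$. Moreover,
\begin{gather}\label{betti}
[X]=\sum_k\operatorname{rk}H^{2k}(X;\Z)\,\bL^k.
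\end{gather}

\subsection{The monomial of a Young diagram}\label{sub:path}
We draw $(u,j)\in D$ as the unit square with lower left corner $(u,j)$. The \emph{path} of $D\in\mD(H)$ goes from $(0,m)$ to $(N/a,0)$ by unit down and right steps. It follows the vertical axis, the border of $D$ and the horizontal axis.

Give the point $(u,j+1)$ the label $au+bj$. A right step adds $a$ to the label and a down step subtracts $b$. Both ends of the path have label $\omega$. By the choice of $N$, all its other points have smaller labels. In particular, the first step goes down.

A down step starts at a point $(u,j+1)$ of label $i<\omega$ exactly when $x^uy^j\in I_D\setminus xI_D$. A right step starts there exactly when $x^uy^{j+1}\in I_D\setminus yI_D$. Hence \emph{$v_i$ down steps and $e_i$ right steps of the path start at the label $i$}.

To a right step starting at the label $i$ we assign the factor $c_{i,k}$, where $k$ is the number of later down steps starting at the same label. Here $c_{i,0}=1$. Equivalently, $v_i-k$ is the number of earlier down steps starting at this label. Let $\mu(D)$ be the product of these factors over all right steps.

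\subsection{Transversality}
Let $\sigma$ be a nonempty initial segment of the path of a diagram from $\mD(H)$. Let $X_\sigma$ be the locally closed subvariety of ideals $I\in X$ such that the path of $D(I)$ begins with $\sigma$. If $\sigma$ has one step, then $X_\sigma=X$. If $\sigma$ ends on the horizontal axis, then $X_\sigma$ is a cell. Otherwise we write $X_\sigma=X_{\sigma\rightarrow}\sqcup X_{\sigma\downarrow}$ according to the next step. One of the two parts may be empty.

\begin{lemma}\label{lem:transversal}
Every $X_\sigma$ is smooth. Suppose that $\sigma$ ends above the horizontal axis at the label $i$, and contains $v_i-k$ down steps starting at this label. Then there is a vector bundle $\mK$ of rank $k$ on $X_\sigma$ with $c(\mK)=c(\mN_i)|_{X_\sigma}$, such that $X_{\sigma\rightarrow}$ is the zero set of a section of $\mK^*$ transversal to the zero section.
\end{lemma}
\begin{proof}
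By induction on the length of $\sigma$ we may assume that $X_\sigma$ is smooth, and prove only the second statement. Let $\sigma$ end at $(u,j+1)$, so that $0\le j\le m-2$ and $i=au+bj$. The variety $X_\sigma$ is defined by prescribing $u_{j+1},u_{j+2},\ldots$ and requiring $u_j\ge u$. Note that $u\ge u_{j+1}$.

For $l\ge j$ the graded pieces of $I^{(l)}$ have constant dimensions on $X_\sigma$, so they form vector bundles. Let $\mK$ be the bundle with fiber $(I^{(j)}/xI^{(j)})_i$. For $l>j$ the coefficient of $y^l$ identifies $I^{(l)}/I^{(l-1)}$ with the fixed free module $x^{u_l}y^lR$. Hence $\mK$ is a subbundle of $\mN_i$. The quotient is filtered by trivial line bundles, one for each $l>j$ with $au_l+bl=i$. This gives the rank and the Chern classes of $\mK$.

Since $u_j\ge u$, the coefficient of $x^uy^j$ vanishes on $xI^{(j)}$. It therefore defines a section $\xi$ of $\mK^*$. This section vanishes exactly where $u_j>u$, that is, on $X_{\sigma\rightarrow}$.

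Let $I\in X_{\sigma\rightarrow}$ and $\theta\in\mK_I^*$. We construct a curve in $X_\sigma$ through $I$ along which $\xi=\varepsilon\theta$; this proves the transversality. Choose $Y\in U$ over $I$, put $s=m-1-j\ge 1$, and use \eqref{filtration}. The module $M/M^{(j)}$ is free, so $M^{(j)}$ is a graded direct summand of $M$. Hence $\theta$ is induced by an $R$-linear map $\vartheta\colon M\to R$ of degree $-i$. Since $u\ge u_{j+1}$, there is an element $g\in M^{(j+1)}$ of degree $i+b$ with $\phi Y^{s-1}g=x^u$. Put
$$
Y_\varepsilon=Y+\varepsilon\,\vartheta(\cdot)\,g\in E.
$$
For small $\varepsilon$ we have $Y_\varepsilon\in U$. Since $\phi Y^lg=0$ for $l<s-1$, we get
$$
\phi Y_\varepsilon^l=\phi Y^l\quad\text{for $l<s$},\qquad \phi Y_\varepsilon^s=\phi Y^s+\varepsilon x^u\vartheta.
$$
Thus the modules $M^{(j)},M^{(j+1)},\ldots$ and the numbers $u_{j+1},u_{j+2},\ldots$ do not depend on $\varepsilon$, and the inequality $u_j\ge u$ is preserved. So the corresponding curve of ideals lies in $X_\sigma$. Along it $\mK$ is identified with the constant space $(M^{(j)}/xM^{(j)})_i$, and $\xi=\varepsilon\theta$.
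\end{proof}

\begin{proposition}\label{pr:basis}
The monomials $\mu(D)$, $D\in\mD(H)$, form a $\Z$-basis of $H^*(X;\Z)$.
\end{proposition}
\begin{proof}
If the path of $D$ begins with $\sigma$, let $\mu_\sigma(D)$ be the product of the factors assigned to its right steps after $\sigma$. We prove by descending induction on the length of $\sigma$ that the restrictions of the classes $\mu_\sigma(D)$ span $CH^*(X_\sigma)$.

If $\sigma$ ends on the horizontal axis, then $X_\sigma$ is an affine space and $\mu_\sigma(D)=1$. Otherwise consider the exact sequence
$$
CH_*(X_{\sigma\rightarrow})\to CH_*(X_\sigma)\to CH_*(X_{\sigma\downarrow})\to 0.
$$
The last group is spanned by the classes $\mu_{\sigma\downarrow}(D)=\mu_\sigma(D)$. The first one is spanned by the classes $\mu_{\sigma\rightarrow}(D)$, which are restricted from $X$. By Lemma \ref{lem:transversal} and the projection formula, their images are
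$$
(-1)^kc_k(\mN_i)\,\mu_{\sigma\rightarrow}(D)=\pm\mu_\sigma(D).
$$
This completes the induction. Taking $\sigma$ with one step, we see that the $\mu(D)$ span $CH^*(X)$. This group is free of rank $|\mD(H)|$, so they form a basis.
\end{proof}

\section{Bijection}\label{sec:bijection}

In this section we prove the following statement. Together with Proposition \ref{pr:basis} it gives Theorem \ref{th:basis}.

\begin{proposition}\label{pr:bijection}
The map $D\mapsto\mu(D)$ is a bijection from $\mD(H)$ to the set of standard monomials.
\end{proposition}

Following \cite{LW}, glue the points of a path that have equal labels. By Section \ref{sub:path}, the resulting directed multigraph $\Gamma$ does not depend on $D\in\mD(H)$. Its vertex set is $V\cup\{\omega\}$. A vertex $i\in V$ has $e_i$ edges to $i+a$ and $v_i$ edges to $i-b$. The root $\omega$ has one outgoing edge. We do not distinguish parallel edges.

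The path of a diagram is an Eulerian tour of $\Gamma$ starting at $\omega$. Conversely, such a tour lifts to a lattice path from $(0,m)$ to $(N/a,0)$. This path bounds a diagram $D$ with $\dim(I_D/xI_D)_i=v_i$ for all $i$, so $D\in\mD(H)$. Thus $\mD(H)$ is identified with the set of tours.

Call a monomial $\mu\in\Lambda$ \emph{bounded} if $\ell_i(\mu)\le e_i$ for all $i$. For a bounded monomial define
$$
\psi_\mu(i)=\begin{cases}
i-b,&\text{if $\ell_i(\mu)=e_i$},\\
i+a,&\text{if $\ell_i(\mu)<e_i$},
\end{cases}\qquad i\in V.
$$
In both cases $i\to\psi_\mu(i)$ is an edge of $\Gamma$. These edges form a spanning tree oriented towards $\omega$ if and only if $\psi_\mu$ has no periodic orbit in $V$. Proposition \ref{pr:bijection} follows from the next two lemmas.

\begin{lemma}\label{lem:best}
The map $D\mapsto\mu(D)$ is a bijection onto the set of bounded monomials $\mu$ such that $\psi_\mu$ has no periodic orbit.
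\end{lemma}
\begin{proof}
An order of the edges leaving $i\in V$ is a word with $e_i$ letters $\rightarrow$ and $v_i$ letters $\downarrow$. Replace each letter $\rightarrow$ that has $k$ letters $\downarrow$ after it by $c_{i,k}$, and multiply. This is a bijection between such words and the monomials in $c_{i,1},\ldots,c_{i,v_i}$ with at most $e_i$ factors. The word ends with $\downarrow$ exactly when the monomial has $e_i$ factors. So systems of orders correspond to bounded monomials $\mu$, and the last edge at $i$ leads to $\psi_\mu(i)$.

A tour is determined by the orders in which it leaves the vertices. By the theorem of van Aardenne-Ehrenfest and de Bruijn (see the proof of \cite[Theorem 5.6.2]{Stanley}), a system of orders comes from a tour if and only if the last edges at the vertices other than the root form a spanning tree oriented towards the root.
\end{proof}

\begin{lemma}\label{lem:cycle}
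A bounded monomial $\mu$ is standard if and only if $\psi_\mu$ has no periodic orbit.
\end{lemma}
\begin{proof}
Let $O\subset V$ be a periodic orbit. It contains a down step, and $\gcd(a,b)=1$, so it meets every residue class modulo $a$. Let $B$ consist of the largest elements of $O$ in these classes. For $i\in B$ we must have $\psi_\mu(i)=i-b$, hence $i\in\Sigma$ and $\ell_i(\mu)=e_i$. The number $i^+-b$ lies in $O$ and is congruent to $i$, so $i^+\le i+b$. Therefore $B$ is a cycle and $\mu$ is not standard.

Conversely, suppose that $\ell_i(\mu)=e_i$ for all elements of a cycle $B$. Let $O=V\cap(B-a\Z_{\ge 0})$. This set is finite and contains $B$. The inequalities $i^+-b\le i$ show that $B-a\Z_{\ge 0}$ is stable under subtraction of $b$. One can leave it by adding $a$ only at an element of $B$, and there $\psi_\mu$ subtracts $b$. It does not contain $\omega$. Hence $\psi_\mu(O)\subset O$, and there is a periodic orbit.
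\end{proof}

\section{Proof of Theorem \ref{th:class}}\label{sec:class}

By \eqref{betti} and Theorem \ref{th:basis}, we have to compute the sum of $q^{\deg\mu}$ over the standard monomials. For $i\in\Z$ put
$$
w(i,i+a)=p_i-p_{i+b},\qquad w(i,i-b)=p_{i-a}-p_i,
$$
and $w(i,j)=0$ for other $j$. Let $w_i=p_{i-a}-p_{i+b}$ be the sum of these two weights. For $i<\omega$ we have $w(i,j)\ne 0$ exactly when $\Gamma$ has an edge from $i$ to $j$.

Let $i\in V$. The monomials in $c_{i,1},\ldots,c_{i,v_i}$ with at most $e_i$ factors have the generating function $G(v_i,e_i)_q$. Those with fewer than $e_i$ factors contribute
$$
G(v_i,e_i)_q\frac{1-q^{e_i}}{1-q^{v_i+e_i}}=G(v_i,e_i)_q\frac{w(i,i+a)}{w_i}.
$$
Hence those with exactly $e_i$ factors contribute $G(v_i,e_i)_q\,w(i,i-b)/w_i$. By Lemma \ref{lem:cycle},
$$
\sum_{\mu\text{ standard}}q^{\deg\mu}=\prod_{i\in V}\frac{G(v_i,e_i)_q}{w_i}\cdot\sum_\psi\prod_{i\in V}w(i,\psi(i)),
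$$
where $\psi$ runs over the spanning trees oriented towards $\omega$. By the matrix-tree theorem \cite[Section 5.6]{Stanley}, the last sum equals $\det\Delta$, where $\Delta_{kl}=w_k\delta_{kl}-w(k,l)$ for $k,l\in V$.

Multiplying $\Delta$ on both sides by unitriangular matrices, we can replace it by the matrix with entries $\sum_{k\le i,\,l\le j}\Delta_{kl}$. These entries are equal to
$$
\sum_{j-a<k\le\min(i,j)}w(k,k+a)-\sum_{j<k\le\min(i,j+b)}w(k,k-b).
$$
For $i\le j$ this is $\Theta_{ij}$. For $i>j$ it is also $\Theta_{ij}$, because
$$
\sum_{j-a<k\le j}(p_k-p_{k+b})=\sum_{j<k\le j+b}(p_{k-a}-p_k).
$$
Thus $\det\Delta=\det\Theta$, and the theorem is proved.

\section{Proof of Theorems \ref{th:rational} and \ref{th:integral}}\label{sec:relations}

We use equivariant Chow groups \cite{EG1}. The structure of $\bG$ gives $CH^*_\bG(E)=CH^*_\bG(pt)=\Lambda$, where $c_{i,k}$ is the $k$-th Chern class of $(M/xM)_i$. For $i<N$ we have $P_i(z)=\sum_kc_k(M_i)z^{h_i-k}$. By Proposition \ref{pr:matrix}, $CH^*_\bG(U)=CH^*(X)$. Therefore
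\begin{gather}\label{kernel}
J=\operatorname{im}\left(CH_*^\bG(E\setminus U)\to CH_*^\bG(E)\right).
\end{gather}
In Section \ref{sub:strata} we show how to compute this image from a filtration of $E\setminus U$. We then apply this to two different filtrations.

\subsection{Invariant submodules}\label{sub:strata}
A graded submodule $L\subset M$ has type $r$ if $\dim(L/xL)_i=r_i$ for all $i$. Such a submodule is generated in degrees less than $\omega$, so it lies in $K$. We call $L$ \emph{saturated} if $M/L$ is free. Every nonzero saturated graded submodule of $K$ has a type. This applies to $L(Y)$ for $Y\notin U$.

Let $\Gr_r$ be the variety of submodules of type $r$. A point of it is obtained by choosing the subspaces $L_i/xL_{i-a}\subset M_i/xL_{i-a}$ in increasing order of $i\in\Sigma$. So $\Gr_r$ is a tower of Grassmann bundles. The ring $CH^*_\bG(\Gr_r)$ is generated over $\Lambda$ by the Chern classes of the bundles $\mL_i$ with fibers $(L/xL)_i$.

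Let $\mH$ be the vector bundle on $\Gr_r$ with fiber $\Hom_R(L,M/L)_b$. Since $L$ is free, $\mH$ has a filtration with quotients $\Hom(\mL_i,M_{i+b}/L_{i+b})$. Let $e(\mH)$ be its top Chern class. Define a $\Lambda$-linear map
$$
\rho_r\colon CH^*_\bG(\Gr_r)\to\Lambda,\qquad\rho_r(\alpha)=\int_{\Gr_r}\alpha\,e(\mH).
$$

Consider a sequence of types $r^1,\ldots,r^s$. Let $Z_k\subset E\setminus U$ be the closed set of maps $Y$ that have an invariant submodule of one of the types $r^1,\ldots,r^k$, with $Z_0=\emptyset$. Let
$$
W_k=\{(Y,L)\in(E\setminus Z_{k-1})\times\Gr_{r^k}\mid YL\subset L\}.
$$
We call the sequence \emph{admissible} if $Z_s=E\setminus U$ and $L$ is saturated for all $k$ and all $(Y,L)\in W_k$.

\begin{lemma}\label{lem:strata}
For an admissible sequence the varieties $W_k$ are smooth and the maps $CH^*_\bG(\Gr_{r^k})\to CH^*_\bG(W_k)$ are surjective. Suppose that the image of a set $A_k\subset CH^*_\bG(\Gr_{r^k})$ generates $CH^*_\bG(W_k)$ as a $\Lambda$-module. Then the elements $\rho_{r^k}(\alpha)$, where $1\le k\le s$ and $\alpha\in A_k$, lie in $J$ and generate $J\otimes\Q$. If all the projections $W_k\to Z_k\setminus Z_{k-1}$ are bijective, then these elements generate $J$.
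\end{lemma}
\begin{proof}
A map $Y$ induces a map $L\to M/L$. This defines an invariant section of $\mH$ on $E\times\Gr_{r^k}$. Let $\overline W$ be its zero scheme, and let $\kappa\in CH_*^\bG(\overline W)$ be the localized top Chern class \cite[Section 14.1]{Fulton}. The projection $\overline W\to E$ is proper and has image in $Z_k$. It pushes $\alpha\cap\kappa$ forward to $\rho_{r^k}(\alpha)$. So $\rho_{r^k}(\alpha)\in J$ by \eqref{kernel}.

A saturated submodule $L$ is a direct summand of $M$, so for it the map $E\to\mH_L$ is surjective. Hence over the open set of saturated submodules $\overline W$ is a vector bundle, of codimension $\operatorname{rk}\mH$ in $E\times\Gr_{r^k}$. By admissibility, $W_k$ is open in this vector bundle. This proves the first statement and shows that $\kappa$ restricts to $[W_k]$.

The projection $W_k\to Z_k\setminus Z_{k-1}$ is proper and surjective, so it induces a surjection of equivariant Chow groups over $\Q$. If it is bijective, the same holds over $\Z$, because a bijective morphism of irreducible complex varieties is birational. With the corresponding coefficients, take $\gamma\in CH_*^\bG(Z_k)$. There is a $\Lambda$-linear combination $\alpha$ of elements of $A_k$ such that $\gamma$ and the push-forward of $\alpha\cap\kappa$ agree outside $Z_{k-1}$. Their difference comes from $CH_*^\bG(Z_{k-1})$. Induction on $k$ and \eqref{kernel} complete the proof.
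\end{proof}

\subsection{Proof of Theorem \ref{th:integral}}
A type $r$ determines the Hilbert function $i\mapsto r_i+r_{i-a}+\ldots$ of a submodule. List all types so that pointwise larger Hilbert functions come earlier. Then $Z_s=E\setminus U$. Let $(Y,L)\in W_k$. We have $L\subset L(Y)$, and a strict inclusion would give $Y\in Z_{k-1}$. So $L=L(Y)$. Thus the sequence is admissible and all the projections are bijective.

Let $r=r^k$. On $W_k$ each $\mL_i$ is a subbundle of $(M/xM)_i$. By the basis theorem for Grassmann bundles \cite[Section 14.6]{Fulton}, we can take for $A_k$ the products $\alpha=\prod_is_{\lambda^i}(\mL_i)$, where $\lambda^i$ has at most $r_i$ parts, none larger than $v_i-r_i$.

It remains to compute $\rho_r(\alpha)$ by the Bott residue formula \cite{EG2}. The maximal torus of $\bG$ acts on $M_i$, $i<N$, with the set of distinct weights $\Omega_i$. Its fixed points on $\Gr_r$ are the chains $\Xi$ of type $r$, where $\Xi_i$ is the set of weights of $L_i$. The tangent weights are $\zeta'-\zeta$ with $\zeta\in\Xi_i\setminus\Xi_{i-a}$ and $\zeta'\in\Omega_i\setminus\Xi_i$. The weights of $\mH$ are $\zeta'-\zeta$ with $\zeta\in\Xi_i\setminus\Xi_{i-a}$ and $\zeta'\in\Omega_{i+b}\setminus\Xi_{i+b}$. Hence $\rho_r(\alpha)=\rho_{r,\lambda}$, and the theorem follows from Lemma \ref{lem:strata}.

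\subsection{Proof of Theorem \ref{th:rational}}
We identify a nonempty subset $B\subset\Sigma$ with the type equal to $1$ on $B$ and to $0$ elsewhere. If the elements of $B$ are pairwise incongruent modulo $a$, then $\Gr_B=\prod_{i\in B}\bP(M_i)$. Putting $z_i=c_1(\mL_i^*)$, we get
$$
CH^*_\bG(\Gr_B)=\Lambda[z_i\mid i\in B]/(P_i(z_i)\mid i\in B).
$$
Integration over $\bP(M_i)$ sends a polynomial $\beta(z_i)$ to $\Res\beta/P_i$.

Consider the following sequence of types. If $a\ge 2$, begin with the sets $\{i\}$, $i\in\Sigma$, in increasing order of $i$. Then, for any $a$, list the cycles in increasing order of the sum of their elements.

\begin{lemma}\label{lem:admissible}
This sequence is admissible. For a term $r^k=B$ with $g=\min B$ one can take $A_k=\{z_g^j\mid 0\le j<v_g\}$.
\end{lemma}
\begin{proof}
The saturation $L[x^{-1}]\cap M$ of an invariant submodule $L\subset K$ is invariant and lies in $K$. If $L$ has type $\{i\}$ and is not saturated, then its saturation has type $\{l\}$ with $l<i$. This settles the one-element sets. For $a\ge 2$ a submodule of type $\{i\}$ is invariant exactly when $Y$ vanishes on it. So in considering the cycles and the equality $Z_s=E\setminus U$ we may assume that $a=1$ or that $Y$ is injective on $K$.

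Under this assumption, let $L\subset K$ be a saturated invariant submodule with exactly one generator in each residue class of degrees modulo $a$. Then its type is a cycle. This is automatic for $a=1$. For $a\ge 2$ the generator of degree $i$ has a nonzero image in $L_{i+b}$, so $i^+\le i+b$. In particular, if an invariant submodule whose type is a cycle is not saturated, then the type of its saturation is an earlier cycle.

Now let $Y\notin U$. The operator $x^{-b}Y^a$ preserves the finite-dimensional graded pieces of $L(Y)[x^{-1}]$, so it has a homogeneous eigenvector $\eta$. The vectors $\eta,Y\eta,\ldots,Y^{a-1}\eta$ are nonzero and their degrees are pairwise incongruent modulo $a$. Their span over $R[x^{-1}]$ is invariant, and its intersection with $M$ is a submodule of the kind just considered. This proves the admissibility.

If $B$ is a cycle and $a\ge 2$, then on $W_k$ the map $Y$ gives isomorphisms $\mL_i\cong\mL_{i^+}$. The permutation $i\mapsto i^+$ of $B$ is cyclic, so all the $z_i$ restrict to $z_g$. In all cases $\mL_g$ is a subbundle of $(M/xM)_g$ on $W_k$, so $C_g(z_g)=0$ there. This proves the second statement.
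\end{proof}

For $a\ge 2$ and the type $\{i\}$ we have $e(\mH)=P_{i+b}(z_i)$. So the elements $\rho_{\{i\}}(z_i^j)$ are exactly \eqref{rel1}. For $a=1$ the elements \eqref{rel1} are zero, since $P_i$ divides $P_{i+b}$. Let $J_1\subset\Lambda$ be the ideal generated by \eqref{rel1}. By Lemmas \ref{lem:strata} and \ref{lem:admissible}, the theorem follows from the next computation.

\begin{lemma}
For a cycle $B$ and $g=\min B$ we have
$$
\rho_B(z_g^j)\equiv\Res\,z^j\frac{P_g'}{P_g}\prod_{i\in B}\frac{P_{i+b}}{P_i}\pmod{J_1}.
$$
\end{lemma}
\begin{proof}
We work over $\Lambda/J_1$. First we show that $Q_i=P_{i+b}/P_i$ is a polynomial for all $i<\omega$. For $i<0$ we have $P_i=1$. In general $Q_i=Q_{i-a}C_{i+b}/C_i$, so by induction $Q_i$ is a polynomial plus a fraction $\beta/C_i$ with $\deg\beta<v_i$. If $\beta\ne 0$, then its leading coefficient is the element \eqref{rel1} with $j=v_i-1-\deg\beta$, which vanishes. So $\beta=0$.

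Put
$$
\delta_i(z,z')=\frac{P_{i+b}(z)-P_{i+b}(z')}{z-z'},\qquad\delta_i=\delta_i(z_i,z_{i^+}).
$$
The line bundle $L_{i+b}$ is isomorphic to $\mL_{i^+}$, so $e(\mH)=\prod_{i\in B}\delta_i$. Both $P_i$ and $P_{i^+}$ divide $P_{i+b}$. Therefore
\begin{gather}\label{diagonal}
(z_i-z_{i^+})\delta_i=0.
\end{gather}
It follows that $\prod_{i\ne g}\delta_i$ is annihilated by all the differences $z_i-z_l$. So in $e(\mH)$ we can replace $\delta_g$ by
$$
\delta_g(z_g,z_g)=P'_{g+b}(z_g)=Q_g(z_g)P_g'(z_g).
$$

Let $i\in B$, $i\ne g$. Then $i^+\ne i$. We have
$$
\delta_i(z,z')=Q_i(z')\frac{P_i(z)-P_i(z')}{z-z'}+P_i(z)\frac{Q_i(z)-Q_i(z')}{z-z'}.
$$
The first fraction is monic of degree $h_i-1$ in $z$, and $P_i(z_i)=0$. Together with \eqref{diagonal} this gives
$$
\int_{\bP(M_i)}\beta(z_i)\,\delta_i=\beta(z_{i^+})Q_i(z_{i^+})
$$
for every polynomial $\beta$. Now integrate $z_g^je(\mH)$ over the factors with indices $g^+,g^{++},\ldots$ in this order, until only $\bP(M_g)$ is left. The result is $z_g^jP_g'(z_g)\prod_{i\in B}Q_i(z_g)$. The last integration gives the required residue.
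\end{proof}

\section{Proof of Theorem \ref{th:product}}\label{sec:product}

Suppose that (1) holds. Exchanging $x$ and $y$ if necessary, we may assume that $a=1$. Then the elements \eqref{rel1} vanish and the cycles are the sets $\{i\}$, $i\in\Sigma$. So Theorem \ref{th:rational} presents the finite-dimensional algebra $H^*(X;\Q)$ with $\sum_{i\in\Sigma}v_i$ generators and the same number of relations. This proves (2). The relations attached to $i$ have degrees $e_i,\ldots,e_i+v_i-1$, so the Hilbert series is Buryak's product $\prod_{i\in\Sigma}G(v_i,e_i-1)_q$.

The Hilbert series of a graded complete intersection is a ratio of products of factors $1-q^k$. Hence (2) implies (3), by \eqref{betti}.

Finally, let $a,b\ge 2$. We construct a component that violates (3). Let $\Pi$ be the semigroup $a\Z_{\ge 0}+b\Z_{\ge 0}$. Put
$$
h_{2ab}=2,\qquad h_{2ab-a}=h_{2ab-b}=1.
$$
Put $h_i=0$ for the other $i\in 2ab-\Pi$, and $h_i=\dim S_i$ for $i\notin 2ab-\Pi$. The complement of $2ab-\Pi$ is stable under addition of $a$ and $b$. It contains $2ab\pm(a-b)$, because neither of $a,b$ divides the other. Therefore an ideal with these dimensions is the same as a triple
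$$
I_{2ab-a}=\C\,x^{b-1}f,\qquad I_{2ab-b}=\C\,y^{a-1}g,\qquad I_{2ab}\supset\langle x^bf,\,y^ag\rangle.
$$
Here $f,g$ are nonzero elements of $\langle x^b,y^a\rangle$, and $I_{2ab}$ is a plane in the three-dimensional space $S_{2ab}$. The plane is determined by $([f],[g])\in\bP^1\times\bP^1$, except at the point $([y^a],[x^b])$, where it varies in a projective line. So the class of this component is $(1+\bL)^2+\bL=1+3\bL+\bL^2$. Its roots are not roots of unity, and the theorem is proved.

\section{Proof of Proposition \ref{pr:disconnected}}

Let $w=x^by^{-a}$. The weight space of $T'_{a,b}$ in $\C[x^{\pm 1},y^{\pm 1}]$ that contains $x^uy^j$ is $x^uy^j\C[w^{\pm 1}]$. For an invariant ideal $I$ and $(u,j)\in\Z^2$ put
$$
I(u,j)=\{g\in\C[w^{\pm 1}]\mid x^uy^jg\in I\}.
$$
This identifies invariant ideals with the families of subspaces
$$
I(u,j)\subset\langle w^k\mid u+kb\ge 0,\ j-ka\ge 0\rangle
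$$
that increase with $u$ and $j$ and satisfy $I(u+b,j-a)=w^{-1}I(u,j)$. Prescribing the character of $S/I$ means prescribing the dimensions of these subspaces.

Let $\nu(u)=\lfloor ub/b'\rfloor$. This is a non-decreasing surjection $\Z\to\Z$ with finite fibers. It satisfies $\nu(u+b')=\nu(u)+b$, and $\nu(u)\ge 0$ if and only if $u\ge 0$. Hence $I'(u,j)=I(\nu(u),j)$ is a family of the same kind for the pair $(a,b')$. It defines a graded ideal of finite colength, whose sequence $H'$ depends only on the character of $S/I$.

Conversely, consider a family for $(a,b')$ with these dimensions. Whenever $\nu(u)=\nu(u+1)$, the inclusion $I'(u,j)\subset I'(u+1,j)$ is an equality. So the family comes from a unique family for $(a,b)$. The two constructions only repeat or omit factors in a product of Grassmannians, so they are mutually inverse morphisms. The proposition is proved.

\end{document}
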